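# Driven processes and equivalence of path ensembles without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov process conditioned on a large deviation of a time-integrated observable is known to be equivalent to a driven Markov process when the rate function is convex and the tilted generator has a spectral gap. We construct driven processes without convexity, spectral gap or ergodicity. We assume only a large deviation principle and a moment condition that excludes macroscopic jumps of the observable. The construction restricts the canonical path ensemble at finitely many times, which preserves the Markov property. At any prescribed accuracy, a bounded number of these restricted ensembles each produce the fluctuation at its optimal cost, and their mixture is equivalent to the microcanonical ensemble. The relation $k=I'(a)$ and the product rules for transition rates extend to nonconvex branches. Solvable models show that neither the time dependence nor the mixture can be avoided.

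---

At equilibrium, the canonical ensemble reproduces the microcanonical one only where the entropy has a supporting line. The missing states can sometimes be recovered by restricting the canonical sum to a part of phase space [1,2]. Out of equilibrium, both ensembles are defined on the paths of a Markov process, and one asks in addition that they be generated by a dynamics. Following Evans [3] and Jack and Sollich [4], Chetrite and Touchette [5,6] found this dynamics. If the rate function $I$ is convex at the conditioning value and the tilted generator has a spectral gap, the conditioned process is asymptotically equivalent to a *driven process*, obtained by a Doob transform. For confining potentials, Schmidt recently strengthened the equivalence to convergence in total variation on fixed time windows [7].

The nonconvex case was left open in [5], and it was conjectured in [6] to involve switching between phases that no homogeneous Markov process can represent. Nonconvex rate functions are now known to occur for reducible and mortal processes [8,9] and in mean-field limits [10]. Vroylandt and Verley compute them by fixing the initial and final states before taking a Legendre transform [10]. The usual driven process also fails on affine parts of $I$, where paths phase-separate in time [11,12]. Two general remedies exist. One adds a quadratic term to the canonical weight [13], and the other adds the running value of the observable to the state [14]. Neither gives, in general, a Markov dynamics on the original state space.

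In this paper we obtain such a dynamics at every point where $I$ is finite. The only new ingredient is a finite sequence of *gates*, which are sets of states that the process must occupy at prescribed times. We prove that gated canonical ensembles generate every fluctuation at its optimal cost, and that a finite mixture of them is equivalent to the microcanonical ensemble. Mixtures of tilted laws are familiar from importance sampling [15] and from the structure theory of Gibbs measures on product spaces [16]. Here the reference law is an arbitrary Markov process, with no mixing property. All proofs are in the Appendix.

Let $X_t$, $0\le t\le T$, be a Markov process in discrete or continuous time on a measurable state space. We write $P$ for its path law and $\langle\cdot\rangle$ for expectations. The expectation for the process restarted from $x$ at time $t$ is $\langle\cdot\rangle_{t,x}$, assumed measurable in $x$. The process need not be ergodic or homogeneous, and it may depend on $T$.

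An observable is a family $S_{s,t}\in\mathbb R^d$ that depends only on the path over $[s,t]$ and satisfies $S_{s,u}=S_{s,t}+S_{t,u}$. For jump processes and diffusions, the standard examples are
$$
\int_s^t f(X_u)\,du+\sum_{\text{jumps in }(s,t]}g(X_{u^-},X_u),
\qquad
\int_s^t f(X_u)\,du+\int_s^t g(X_u)\circ dX_u .
\tag{1}
$$
We split the time average as $Y_T=S_{0,T}/T=(A_T,B_T)$. The components $A_T$ will be constrained. The components $B_T$, which may be absent, are any further quantities that we want the driven dynamics to reproduce.

We make two assumptions.

**(H1)** $A_T$ satisfies a large deviation principle with speed $T$ and lower semicontinuous rate function $I$.

**(H2)** For every $\lambda>0$, the quantity
$$
\omega(\lambda,u)=\limsup_{T\to\infty}\ \sup_{0\le t-s\le uT}\frac1T\ln\big\langle e^{\lambda|S_{s,t}|}\big\rangle
\tag{2}
$$
is finite for $u=1$ and tends to $0$ as $u\to0$.

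Condition (H2) prevents $S$ from changing by an amount of order $T$ in a time $o(T)$ at a finite cost. It holds for jump processes with bounded escape rates and bounded $f,g$, by comparison with a Poisson process. It holds for diffusions with bounded Itô coefficients and bounded $f,g,\nabla g$, by the exponential martingale bound. Since $P$ may depend on $T$, many-particle and weak-noise limits over a fixed physical time are also covered: one stretches time by the large parameter and calls that parameter $T$.

Fix $a$ with $I(a)<\infty$. The *microcanonical path ensemble* is
$$
P^a=P(\,\cdot\,|\,C),\qquad C=\{|A_T-a|\le\delta_T\},
\tag{3}
$$
where $\delta_T\to0$ is any sequence for which $P(C)=e^{-TI(a)+o(T)}$. Such sequences exist by (H1).

Now choose times $0=t_0<\dots<t_m=T$, measurable sets of states $G_0,\dots,G_m$, and fields $k_1,\dots,k_m\in\mathbb R^d$. The *gated canonical ensemble* is the path law $Q$ with density
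$$
\frac{dQ}{dP}=\frac1{\mathcal Z}\exp\Big(\sum_{j=1}^m k_j\cdot S_{t_{j-1},t_j}\Big)\prod_{j=0}^m\mathbf 1_{G_j}(X_{t_j}),
\tag{4}
$$
where $\mathcal Z$ is the normalization. At every time, this density splits into a factor depending on the past and a factor depending on the future. Hence $Q$ is a Markov process on the original state space. With equal fields and no gates, it is the canonical path ensemble.

We call $k^*$ a *local slope* of $I$ at $a$ if $I(a')\ge I(a)+k^*\cdot(a'-a)-o(|a'-a|)$ as $a'\to a$. Wherever $I$ is differentiable, convex or not, $I'(a)$ is a local slope. Our main result is the following.

**Theorem.** *Assume (H1) and (H2), and let $I(a)<\infty$ and $0<\epsilon<1$. There are constants $m$, $N$ and $c>0$, independent of $T$, with the following property. For all large $T$ there are at most $N$ gated ensembles $Q_i$ with $t_j=jT/m$, together with probability weights $p_i$ and vectors $b_i$, for which (i)–(iii) hold. Here "typically" means outside an event of probability at most $e^{-cT}$.*

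*(i) Each $Q_i$ produces the fluctuation at the optimal cost. Typically under $Q_i$,*
$$
|A_T-a|\le\epsilon,\qquad |B_T-b_i|\le\epsilon,\qquad
\Big|\frac1T\ln\frac{dQ_i}{dP}-I(a)\Big|\le\epsilon .
\tag{5}
$$

*(ii) The mixture $\bar Q=\sum_ip_iQ_i$ is equivalent to the microcanonical ensemble. Typically under $P^a$,*
$$
\Big|\frac1T\ln\frac{dP^a}{d\bar Q}\Big|\le\epsilon .
\tag{6}
$$
*Moreover, $P^a$ and $\bar Q$ can be coupled so that their values of $B_T$ typically differ by at most $\epsilon$.*

*(iii) The fields of each $Q_i$ differ from one another by at most $\epsilon$. With $\mathcal Z_i$ the normalization of $Q_i$, they satisfy the Legendre relation*
$$
\Big|k_j\cdot(a,b_i)-\frac1T\ln\mathcal Z_i-I(a)\Big|\le\epsilon .
\tag{7}
$$
*If $k^*$ is a local slope of $I$ at $a$, all the fields can be chosen within $\epsilon$ of $(k^*,0)$.*

In (6), $dP^a/d\bar Q$ is the ratio of the densities with respect to $P$. In discrete time, the $t_j$ are rounded down. Letting $\epsilon$ decrease slowly with $T$ turns (5)–(7) into limits in probability, which is the logarithmic notion of equivalence used in [5,6]. The numbers of gates and components can then be made to grow more slowly than any prescribed divergent function of $T$.

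The coupling in (ii) matters at phase coexistence, where $B_T$ may remain random under $P^a$. The theorem then splits its law into pure phases, each generated by a Markov process. When $I$ has a local slope, these phases are selected by gates and by arbitrarily weak additional fields, much as at equilibrium.

The generator of (4) is expressed through the tilted generator $\mathcal L_k$, which generates the semigroup $\varphi\mapsto\langle e^{k\cdot S_{0,t}}\varphi(X_t)\rangle_{0,x}$. For $t_{j-1}\le t<t_j$, set
$$
h_t(x)=\Big\langle e^{k_j\cdot S_{t,t_j}+\sum_{l>j}k_l\cdot S_{t_{l-1},t_l}}\prod_{l\ge j}\mathbf 1_{G_l}(X_{t_l})\Big\rangle_{t,x}.
\tag{8}
$$
The Markov property shows that, for $t\le t'<t_j$, the transition operator of $Q$ sends $\varphi$ to $h_t(x)^{-1}\langle e^{k_j\cdot S_{t,t'}}(h_{t'}\varphi)(X_{t'})\rangle_{t,x}$. Where $h_t$ is positive and regular enough to differentiate, we obtain
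$$
L_t=h_t^{-1}\mathcal L_{k_j}h_t-h_t^{-1}(\mathcal L_{k_j}h_t),
\qquad
\partial_th_t=-\mathcal L_{k_j}h_t .
\tag{9}
$$
This is the generalized Doob transform of [5,6], with the dominant eigenfunction replaced by a solution of the backward equation. The initial law is that of $X_0$ reweighted by $\mathbf 1_{G_0}h_0$. The theorem itself concerns path laws and needs no regularity of $h_t$.

For a jump process with rates $W(x,y)$, and for a diffusion with force $F$ and diffusion matrix $D$, Eq. (9) gives
$$
W_t(x,y)=W(x,y)\,e^{k_j\cdot g(x,y)}\frac{h_t(y)}{h_t(x)},
\qquad
F_t=F+D\,(k_j\cdot g+\nabla\ln h_t).
\tag{10}
$$
Between states with $h_t>0$, it follows that
$$
W_t(x,y)W_t(y,x)=W(x,y)W(y,x)\,e^{k_j\cdot[g(x,y)+g(y,x)]}.
\tag{11}
$$
The product rule of Baule and Evans [17], in the form given in [5], therefore survives the loss of convexity, with $k_j\approx I'(a)$. So does the rule that $D^{-1}(F_t-F)-k_j\cdot g$ is a gradient.

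As a first illustration, take a standard Brownian motion started at $0$ and killed at an independent exponential time $\zeta$ of mean one. The observable is the scaled area $A_T=T^{-2}\int_0^{\zeta\wedge T}X_t\,dt$, which satisfies (H2) because $|S_{s,t}|\le T^{-1}(t-s)\max|X|$. In these units, the rate function found in [9] is
$$
I(a)=\inf_{0<\tau\le1}\Big[\tau+\frac{3a^2}{2\tau^3}\Big].
\tag{12}
$$
For $0<a<\sqrt2/3$ the minimizer is $\tau=(9a^2/2)^{1/4}$. Thus $I(a)=4\tau/3$ is strictly concave, and no canonical ensemble describes this branch.

Take $k=I'(a)=3a/\tau^3$ and two gates: the particle must be alive at time $\tau T-\sqrt T$ and dead at time $\tau T+\sqrt T$. Given $\zeta$, the weight $\exp[\frac kT\int_0^\zeta(\zeta-t)\,dX_t]$ adds the drift $k(\zeta-t)/T$. The driven particle therefore feels the force $k(\tau-t/T)+o(1)$ until it dies. Its area tends to $k\tau^3/3=a$, and its cost tends to $\tau+k^2\tau^3/6=I(a)$, as in (5).

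A second model shows why a mixture is needed. A particle diffuses on a ring of length $2\pi$ according to $d\theta_t=\mu q_t\,dt+dw_t$, where $w_t$ is a Brownian motion and $0<\mu<\pi$. The motor state $q_t$ starts at $\pm1$ with equal probabilities and jumps to $0$ for good at an independent exponential time $\zeta$ of mean one. We constrain the attached fraction and the mean velocity, $A_T=T^{-1}(\int_0^T|q_t|\,dt,\int_0^Td\theta_t)$. Since $\int_0^T d\theta_t=\mu q_0(\zeta\wedge T)+w_T$, the rate function is
$$
I(\alpha,\beta)=\alpha+\tfrac12(|\beta|-\mu\alpha)^2,\qquad 0\le\alpha\le1 .
\tag{13}
$$
It lies strictly above its convex envelope for $|\beta|<\mu\alpha$.

Let $0<\alpha<1$, $\beta\ge0$ and $\delta_T=T^{-1/3}$. Put $\xi=\beta-\mu\alpha$ and $k=(1-\mu\xi,\xi)$, which equals $\nabla I$ for $\beta>0$. Require $q=+1$ at time $(\alpha-\delta_T)T$ and $q=0$ at time $(\alpha+\delta_T)T$. On these paths $k\cdot S_{0,T}=\zeta+\xi w_T$, so $\mathcal Z=\delta_TT\,e^{\xi^2T/2}$. In the resulting process $Q_+$, the time $\zeta$ is uniform between the gates and the force is $\mu q+\xi$. For $\beta>0$ the microcanonical ensemble selects $q_0=+1$, and $Q_+$ alone satisfies (5) and (6).

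At $\beta=0$, the microcanonical ensemble is equivalent to the equal mixture of $Q_+$ and its mirror image $Q_-$. After detachment, these two processes move through the same states with opposite drifts. We prove in the Appendix that *no single Markov process on the states $(\theta,q)$, even a time-inhomogeneous one, is equivalent to $P^a$ at this point*.

Time dependence is also unavoidable, as was observed for a related model in [11]. Consider the motor alone, conditioned on $\alpha$. Under any homogeneous chain with the same allowed jumps, $\zeta$ has a nonincreasing density, so $\zeta/T$ cannot concentrate at $\alpha$.

In summary, a nonconvex rate function does not prevent a fluctuation from being generated by Doob transforms of the tilted generator. It is enough to supplement the field with finitely many conditions on the state and to allow a finite mixture. This answers the question raised in [5] for all observables satisfying (H2), and gives a precise form to the picture of switching phases proposed in [6].

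The result has three limitations. The equivalence is logarithmic, so it does not replace the finer results available in the convex case [7]. The gates are defined through partition functions over time blocks, and our bound on their number of combinations is very large. Finally, (H2) excludes observables that can condense in time, such as quadratic functionals of the Ornstein–Uhlenbeck process. The last example in the Appendix shows that this assumption cannot simply be dropped.

## Appendix: Proofs

The proof of the theorem has two ingredients. Lemma 1 cuts path space into finitely many tubes, in each of which the time blocks are independent on the exponential scale. Lemma 2 uses this independence to remove the nonconvexity within a tube. We prove the theorem with $3\epsilon$ in place of $\epsilon$. Norms are Euclidean, and $\langle V;E\rangle$ means $\langle V\mathbf 1_E\rangle$. Estimates hold for $T$ beyond a threshold that does not depend on the tubes or fields chosen.

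**Constants.** If a local slope is given, identify $k^*$ with $(k^*,0)\in\mathbb R^d$ and set $\chi(u)=u$. Otherwise set $k^*=0$ and $\chi(u)=1$. By the definition of a local slope, or by lower semicontinuity, there is $0<\sigma\le\epsilon/(1+|k^*|)$ such that
$$
I(a')\ge\underline I(a'):=I(a)+k^*\cdot(a'-a)-\epsilon\chi(|a'-a|)
\quad\text{for }|a'-a|\le\sigma .
\tag{A1}
$$
Choose $0<\rho\le1$ so small that $K_0=\big(|k^*|^2+2(I(a)+1)/\rho\big)^{1/2}$ satisfies $\rho K_0\le\sigma/2$. Put
$$
K=|k^*|+K_0+2,\qquad \gamma=\frac{\rho\sigma^2}{12},\qquad r=\frac{\gamma}{5dK},
$$
$$
\Omega=\omega(4K,1)+1,\qquad \Gamma=3\Omega+4I(a)+6 .
$$
By (H2), we can choose $m\ge2$ with $\omega((\Gamma+2)/r,\,2/m)<1$. Set $\eta=r/m$.

Write $\Delta_j=S_{t_{j-1},t_j}/T$, so that $Y_T=\sum_j\Delta_j$, and let $E=\{\max_j|\Delta_j|\le r\}$. Markov's inequality gives
$$
P(E^c)\le m\,e^{-(\Gamma+1)T}\le e^{-\Gamma T}.
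\tag{A2}
$$
Suppose that $|k|\le K$ and $|k_j-k|\le\eta$ for all $j$, and let $U=\sum_jk_j\cdot\Delta_j$. Then $|U|\le K|Y_T|+m^{-1}\sum_j|\Delta_j|$. Convexity of the exponential yields
$$
\langle e^{2T|U|}\rangle\le\frac12\langle e^{4KT|Y_T|}\rangle+\frac1{2m}\sum_j\langle e^{4T|\Delta_j|}\rangle\le e^{\Omega T}.
\tag{A3}
$$

Let $\mathcal F$ be the set of convex, $r$-Lipschitz functions $\phi$ on the ball $\{|k|\le K\}$ with $-\Gamma\le\phi(0)\le0$. By the Arzelà–Ascoli theorem, $\mathcal F$ is compact in the uniform norm.

**Lemma 1.** *For every $\kappa>0$ there are measurable partitions $\mathcal G_0,\dots,\mathcal G_m$ of the state space, of sizes bounded independently of $T$, with the following property. Let $R=\{X_{t_j}\in G_j,\ 0\le j\le m\}$ be a tube, with $G_j\in\mathcal G_j$, such that $P(R\cap E)>e^{-\Gamma T}$. Then there are a constant $\phi_0\le0$ and functions $\phi_1,\dots,\phi_m\in\mathcal F$ such that*
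$$
\Big|\frac1T\ln\big\langle e^{T\sum_jk_j\cdot\Delta_j};R\cap E\big\rangle-\phi_0-\sum_{j=1}^m\phi_j(k_j)\Big|\le m\kappa
\tag{A4}
$$
*whenever all $|k_j|\le K$.*

*Proof.* Partition $\mathcal F$ into $n$ Borel sets of diameter at most $\kappa$. For a state $x$ and a measurable set $G$, define
$$
M_j(x,G;k)=\big\langle e^{Tk\cdot\Delta_j};\ |\Delta_j|\le r,\ X_{t_j}\in G\big\rangle_{t_{j-1},x}.
$$
If $M_j(x,G;0)<e^{-\Gamma T}$, give the pair $(x,G)$ the label $0$. Otherwise $T^{-1}\ln M_j(x,G;\cdot)$ belongs to $\mathcal F$, and we label the pair by the one of the $n$ sets that contains this function. The label is measurable in $x$.

We build the partitions backward in time. Let $\mathcal G_m$ be trivial. Given $\mathcal G_j$, put two states in the same member of $\mathcal G_{j-1}$ when they have the same label for every $G\in\mathcal G_j$. Then $|\mathcal G_{j-1}|\le(n+1)^{|\mathcal G_j|}$, so the sizes are bounded independently of $T$.

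In a tube, the label of $(x,G_j)$ is the same for all $x\in G_{j-1}$. If it is $0$ for some $j$, the Markov property gives $P(R\cap E)\le e^{-\Gamma T}$, contrary to assumption. We may therefore pick $\phi_j$ in the set named by the label, and then
$$
e^{T(\phi_j(k)-\kappa)}\le M_j(x,G_j;k)\le e^{T(\phi_j(k)+\kappa)}
\qquad(x\in G_{j-1},\ |k|\le K).
$$
Integrating out the blocks in the order $m,m-1,\dots,1$ gives (A4), with $\phi_0=T^{-1}\ln P(X_0\in G_0)$. ∎

The next lemma uses two classical results.

- At an interior point $k$ of the domain, the subdifferential of a sum of convex functions is the sum of their subdifferentials. Each $\partial\phi(k)$ is the convex hull of the compact set of limits of gradients at points of differentiability tending to $k$ [18, Theorems 23.8 and 25.6].
- By the Shapley–Folkman lemma [19], every point of $\sum_j\operatorname{conv}\mathcal D_j\subset\mathbb R^d$ is a sum $\sum_jv_j$ with $v_j\in\operatorname{conv}\mathcal D_j$ for all $j$, and with $v_j\in\mathcal D_j$ for all but at most $d$ indices.

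The use of the second result to close a duality gap goes back to Aubin and Ekeland [20].

**Lemma 2.** *There is $0<s\le1$ with the following property. Suppose that $\phi_1,\dots,\phi_m\in\mathcal F$, $|k|\le K-2$ and $v\in\partial(\sum_j\phi_j)(k)$. Then there are vectors $k_j,z_j$ such that, for all $j$ and all unit vectors $e$,*
$$
|k_j-k|<\eta,\qquad
\Big|\sum_jz_j-v\Big|<3dr,\qquad
\phi_j(k_j+se)-\phi_j(k_j)<s\,e\cdot z_j+\eta s .
\tag{A5}
$$

*Proof.* First fix the data $(\phi_1,\dots,\phi_m,k,v)$. Let $\mathcal D_j$ be the set of limiting gradients of $\phi_j$ at $k$. It lies in the ball of radius $r$, and $v\in\sum_j\operatorname{conv}\mathcal D_j$. Apply the Shapley–Folkman lemma, and replace each exceptional summand by any point of its $\mathcal D_j$. This gives one point from each $\mathcal D_j$, with a sum within $2dr$ of $v$.

Approximate these points by gradients $z_j=\nabla\phi_j(k_j)$, taken at points $k_j$ close to $k$. The first two inequalities then hold. By differentiability at $k_j$, the third holds for some $s$ that depends on the data.

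The same $k_j,z_j,s$ work for all nearby data, because the inequalities are strict and the unit sphere is compact. The set of admissible data is compact, since $\mathcal F$ is compact, $|v|\le mr$, and the subgradient condition is closed. Hence finitely many values of $s$ suffice. By convexity, the third inequality persists when $s$ is decreased, so we can take the smallest of them. ∎

We fix this $s$ and apply Lemma 1 with $\kappa=\eta s/(4m)$. In particular, $m\kappa\le r$.

**Decomposition of the microcanonical ensemble.** On $E$ we have $|B_T|\le mr$. Cut this ball into finitely many cells of diameter at most $r$, and pick a point $b$ in each. If $B_T$ is absent, use a single cell. The sets
$$
\Pi=C\cap E\cap R\cap\{B_T\in\text{cell}\}
$$
partition $C\cap E$ into at most $N$ pieces, with $N$ independent of $T$. Keep the pieces with $P^a(\Pi)\ge e^{-\gamma T}$.

We have $P(C)\ge e^{-T(I(a)+\gamma)}$. By (A2), the paths outside the kept pieces therefore have $P^a$-probability at most $Ne^{-\gamma T}+e^{-T(\Gamma-I(a)-\gamma)}$, which is exponentially small. Each kept piece satisfies
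$$
P(\Pi)\ge e^{-T(I(a)+2\gamma)},
\tag{A6}
$$
so Lemma 1 applies to its tube. We now attach one gated ensemble to each kept piece.

**Choice of the fields.** Fix a kept piece. Let $y=(a,b)$ and $\Phi(k)=\phi_0+\sum_{j\ge1}\phi_j(k)$. On $\Pi$ we have $|Y_T-y|\le2r$. Using (A4) with equal fields, together with (A6), we find
$$
\Phi(k)-k\cdot y\ge-I(a)-2\gamma-2rK-r\ge-I(a)-3\gamma
\qquad(|k|\le K).
\tag{A7}
$$
From now on, let $k$ be the minimizer over this ball of
$$
\Phi(k)-k\cdot y+\frac\rho2|k-k^*|^2,
$$
and put $u=|k-k^*|$. The value of this function at the origin is at most $\rho|k^*|^2/2$. Comparing with (A7) gives $u\le K_0$, so $|k|\le K-2$. The minimizer is interior, and hence
$$
v:=y-\rho(k-k^*)\in\partial\Phi(k),\qquad |v-y|=\rho u\le\sigma/2 .
\tag{A8}
$$
Take $k_j,z_j$ from Lemma 2. Let $Q$ be the ensemble (4) with these fields and the gates of $R$. Its normalization is $\mathcal Z=\langle e^{TU};R\rangle$. Finally, set $J=k\cdot y-\Phi(k)$, so that $J\le I(a)+3\gamma$ by (A7).

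**Density and concentration of $Q$.** The Cauchy–Schwarz inequality and (A3) give
$$
P(\Pi)^2\le\mathcal Z\,e^{\Omega T},
\qquad
Q(E^c)\le\mathcal Z^{-1}e^{\Omega T/2}P(E^c)^{1/2}.
$$
By (A2), (A6) and the choice of $\Gamma$, it follows that $Q(E^c)\le e^{-T}$. Now (A4) and the Lipschitz bound give
$$
|T^{-1}\ln\mathcal Z-\Phi(k)|\le m\kappa+m\eta r+o(1)\le3r .
\tag{A9}
$$
On $E$ we also have $|U-k\cdot Y_T|\le m\eta r\le r$. Therefore
$$
\Big|\frac1T\ln\frac{dQ}{dP}-J-k\cdot(Y_T-y)\Big|\le\gamma
\qquad\text{on }R\cap E .
\tag{A10}
$$

Apply (A4) twice, once with $k_j$ replaced by $k_j+se$, and use (A5). This gives
$$
\frac1T\ln\big\langle e^{Ts\,e\cdot(\Delta_j-z_j)}\big\rangle_{Q(\cdot|E)}\le\eta s+2m\kappa=\tfrac32\eta s .
$$
By Chernoff's bound, $Q\big(e\cdot(\Delta_j-z_j)>2\eta\,\big|\,E\big)\le e^{-\eta sT/2}$.

Let $E'$ be the part of $R\cap E$ on which every coordinate of every $\Delta_j-z_j$ is at most $2\eta$ in absolute value. Then $Q(E')\ge1-e^{-T}-2dm\,e^{-\eta sT/2}$. On $E'$, (A5) and (A10) imply
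$$
|Y_T-v|\le2\sqrt d\,m\eta+3dr\le\frac\gamma K,
\qquad
\Big|\frac1T\ln\frac{dQ}{dP}-J-k\cdot(v-y)\Big|\le2\gamma .
\tag{A11}
$$

**Identification of the cost.** Let $v_A$ be the part of $v$ corresponding to $A_T$. Since $Q(E')\ge1/2$, (A11) yields
$$
P(|A_T-v_A|\le\gamma/K)\ge\tfrac12\,e^{-T[J+k\cdot(v-y)+2\gamma]}.
$$
We need a matching upper bound that is uniform in $v_A$. Cover $\{|a'-a|\le\sigma/2\}$ by a fixed finite family of balls of radius $\gamma/K$, centered in that set. Choose one containing $v_A$, and apply the upper bound in (H1) to the closed ball with the same center and twice the radius. All points of this larger ball lie within $3\gamma/K\le\sigma/2$ of $v_A$, and $\underline I$ is $K$-Lipschitz. By (A1),
$$
P(|A_T-v_A|\le\gamma/K)\le e^{-T[\underline I(v_A)-4\gamma]}.
$$
The two bounds give $J+k\cdot(v-y)\ge\underline I(v_A)-7\gamma$. By (A8),
$$
k\cdot(v-y)=k^*\cdot(v_A-a)-\rho u^2,\qquad |v_A-a|\le\rho u .
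$$
The terms in $k^*$ cancel, and we arrive at
$$
I(a)-\epsilon\chi(\rho u)-7\gamma\ \le\ J-\rho u^2\ \le\ J\ \le\ I(a)+3\gamma .
\tag{A12}
$$
Since $\chi(\rho u)\le1$, both $J$ and $J-\rho u^2$ lie within $\epsilon+7\gamma$ of $I(a)$. Below we also use $12\gamma\le\rho\epsilon^2\le\epsilon$.

**Proof of (i).** On $E'$, (A8) and (A11) give $|Y_T-y|\le\sigma/2+\gamma\le\epsilon$. By (A11) and (A12), $T^{-1}\ln(dQ/dP)$ differs from $I(a)$ on $E'$ by at most $\epsilon+9\gamma+|k^*|\sigma/2\le3\epsilon$.

**Proof of (ii).** Enumerate the kept pieces as $\Pi_i$, with ensembles $Q_i$ and points $b_i$. Let $p_i$ be proportional to $P^a(\Pi_i)$, so that $p_i\ge e^{-\gamma T}$. On $\Pi_i$, (A10) and (A12) give
$$
\frac{d\bar Q}{dP}\ge p_i\frac{dQ_i}{dP}\ge e^{T(I(a)-\epsilon-10\gamma)},
\qquad
\frac{dP^a}{dP}\le e^{T(I(a)+\gamma)}.
$$
Thus $T^{-1}\ln(dP^a/d\bar Q)\le2\epsilon$ on all kept pieces. In the other direction, the event $dP^a/d\bar Q\le e^{-\epsilon T}$ has $P^a$-probability at most $e^{-\epsilon T}$, because $\bar Q$ has total mass one. This proves (6).

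For the coupling, draw a path from $P^a$. If it lies in a kept piece, let $i$ be the index of that piece. Otherwise draw $i$ with probabilities $p_i$. The resulting index has law $(p_i)$, so a second path drawn from $Q_i$ has law $\bar Q$. Typically, both values of $B_T$ lie within $\epsilon$ of $b_i$.

**Proof of (iii).** The fields lie within $\eta$ of $k$, and $2\eta\le\epsilon$. Since $|y|\le(m+2)r$, we have $|(k_j-k)\cdot y|\le2r$. By (A9), $k_j\cdot y-T^{-1}\ln\mathcal Z$ is then within $5r\le\gamma$ of $J$, and (7) follows from (A12).

For a local slope, $\chi(\rho u)=\rho u$, and (A12) gives $u^2\le\epsilon u+10\gamma/\rho\le\epsilon u+\epsilon^2$. Hence $u\le2\epsilon$ and $|k_j-k^*|\le3\epsilon$.

Taking $c$ smaller than all the decay rates found above completes the proof of the theorem. ∎

**A mixture is necessary.** Consider the motor model at $\beta=0$. Suppose that Markov processes $Q$, possibly inhomogeneous and dependent on $T$, satisfy $T^{-1}\ln(dP^a/dQ)\to0$ in $P^a$-probability. Each event $C\cap\{q_0=\pm1\}$ has $P^a$-probability $1/2$, and $dP^a/dQ_\pm=e^{o(T)}$ on it. Both Hellinger affinities $H_\pm=\int\sqrt{dQ\,dQ_\pm}$ are therefore at least $e^{-o(T)}$.

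Affinities cannot decrease if we record only the states at the integer times in $[(1+\alpha)T/2,T]$. Under $Q_\pm$, these states have $q=0$, and the angles form a chain with wrapped Gaussian transition density $p_\pm(x,x')$. The two densities are translation invariant and bounded below. They are distinct because $0<2\mu\alpha<2\pi$.

Let $\pi_l(x,x')$ be the density of the absolutely continuous part of the $l$th transition kernel of $Q$ on $\{q=0\}$. Put $\varrho_l^\pm(x)=\int\sqrt{\pi_lp_\pm}\,dx'\le1$. By the Cauchy–Schwarz inequality,
$$
\varrho_l^+(x)+\varrho_l^-(x)\le\big\|\sqrt{p_+(x,\cdot)}+\sqrt{p_-(x,\cdot)}\big\|_2=:2\varrho<2 .
$$
For each $l$, one of the two signs thus has $\varrho_l^\pm\le\varrho$ on at least half of the ring. For that sign,
$$
\int\sqrt{\pi_{l-1}p_\pm}(x,x')\,\varrho_l^\pm(x')\,dx'
\le\Big(\int p_\pm(x,x')\,\varrho_l^\pm(x')^2\,dx'\Big)^{1/2}\le\varrho',
$$
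where $\varrho'<1$ does not depend on $x$, $l$ or $T$. Group the steps into disjoint consecutive pairs. Each pair contributes a factor at most $\varrho'$ to one affinity and at most $1$ to the other. So $H_+H_-$ decays exponentially in $T$, a contradiction. ∎

**Condition (H2) cannot be omitted.** Let $X_0$ and $X_1$ be independent and uniform on $\{1,\dots,M\}$, with $M=\lceil e^T\rceil$, and freeze the chain after the first step. Let $S$ change only in that step, by $T\operatorname{sign}(X_1-X_0)$. Then (H1) holds with $I(0)=1$ and $I(\pm1)=0$.

Every gated ensemble has density proportional to $e^{kTA_T}\mathbf 1_G(X_0)\mathbf 1_{G'}(X_1)$ for some $k$, $G$ and $G'$. If $|G\cap G'|=n\ge1$, the gates admit $n$ pairs with $A_T=0$ and at least $\binom n2$ pairs of each nonzero sign. Since $e^{kT}+e^{-kT}\ge2$, we get $Q(A_T=0)\le1/n$.

Concentration at $0$ therefore forces $n=1$. In that case $dQ/dP\ge M^2/2$ on the typical path, so the cost tends to $2$ rather than $I(0)=1$, and (5) fails. ∎
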